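# A short proof of the spectral gap for continuum Glauber dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuchukova, Vempala and Zhang proved that continuum Glauber dynamics for a repulsive pair potential of arbitrary range has a volume-independent spectral gap at every activity $\lambda<e/\Delta_\phi$. We give a short, self-contained proof. It uses no zero-freeness or spatial mixing theorem, no operator theory, no auxiliary stochastic process and no low-activity gap. It also gives an explicit constant.

## 1. Introduction

### Setting

We work in the full generality of [KVZ]. Let $\mathbb X$ be a complete separable metric space with a locally finite Borel measure $dy$. Assume that for each $x$, the image of $dy$ under $y\mapsto\operatorname{dist}(x,y)$ is absolutely continuous. The main example is $\mathbb R^d$.

Let $\phi:\mathbb X^2\to[0,\infty]$ be symmetric and measurable, and put
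$$F(x,y)=1-e^{-\phi(x,y)},\qquad C_\phi=\sup_x\int F(x,y)\,dy .$$
We assume that $\phi$ is tempered, that is, $C_\phi<\infty$.

Let $\theta_{x,y}(z)$ equal $e^{-\phi(x,z)}$ if $\operatorname{dist}(x,z)<\operatorname{dist}(x,y)$, and $1$ otherwise. The *potential-weighted connective constant* of [MP2] is $\Delta_\phi=\lim_k V_k^{1/k}$, where $V_0=1$ and
$$V_k=\sup_{x_0}\int_{\mathbb X^k}\prod_{j=1}^k\Big(F(x_{j-1},x_j)\prod_{i=0}^{j-2}\theta_{x_i,x_{i+1}}(x_j)\Big)\,dx_1\cdots dx_k\;\le\; C_\phi^k .$$

Fix $\Lambda\subseteq\mathbb X$ of finite measure $|\Lambda|$. From now on, points range over $\Lambda$. A *configuration* $\eta$ is a finite multiset of points. We write $\xi+\eta$ for the union and $\eta(u)=\sum_{x\in\eta}u(x)$, and we integrate over configurations by
$$\int g(\eta)\,d\eta=\sum_{k\ge0}\frac1{k!}\int_{\Lambda^k}g(\{x_1,\dots,x_k\})\,dx_1\cdots dx_k .$$
Configurations with repeated points form a null set, so allowing them changes nothing.

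An *activity* is a bounded measurable function $a:\Lambda\to[0,\infty)$. Its Gibbs measure is $\mu_a=w_a\,d\eta/Z(a)$, where
$$w_a(\eta)=\prod_{x\in\eta}a(x)\prod_{\{x,y\}\subseteq\eta}e^{-\phi(x,y)},\qquad Z(a)=\int w_a\,d\eta\in\big[1,e^{\int a}\big].$$
We write $\mathbb E_a$, $\operatorname{Var}_a$ and $\operatorname{Cov}_a$ for moments under $\mu_a$.

In *continuum Glauber dynamics*, each point of $\eta$ dies at rate $1$, and points are born at rate $a(x)\prod_{y\in\eta}e^{-\phi(x,y)}\,dx$. The *spectral gap* $\gamma(a)$ is the largest $\gamma$ such that, for all bounded measurable $f$,
$$\gamma\operatorname{Var}_a f\;\le\;\mathcal E_a(f):=\mathbb E_a\sum_{x\in\eta}\big(f(\eta)-f(\eta-x)\big)^2 .$$

**Theorem 1.** *Suppose $\lambda\Delta_\phi<e$. Choose $\varepsilon>0$ so that $\beta=e^{\varepsilon-1}\lambda$ satisfies $\beta\Delta_\phi<1$. Then for every $\Lambda$ of finite measure and every activity $a\le\lambda$,*
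$$\gamma(a)\;\ge\;\exp\Big(-\frac{\lambda C_\phi}{2\varepsilon}-\frac12\sum_{k\ge1}\frac{V_k\beta^k}{k}\Big)\;>\;0. \tag{A}$$
*If $\lambda C_\phi<e$, then also*
$$\gamma(a)\;\ge\;\Big(1-\sqrt{\lambda C_\phi/e}\,\Big)^{2\sqrt e}. \tag{B}$$

### Previous results

Bertini, Cancrini and Cesi [BCC] proved a uniform gap at small activity. Kondratiev and Lytvynov [KL] proved $\gamma\ge1-\lambda C_\phi$. Kondratiev, Kuna and Ohlerich [KKO] obtained a gap under a positive-definiteness condition. Göbel et al. [G+] showed that this condition reaches much higher activities for hard spheres. For general potentials it is incomparable with $\lambda<e/\Delta_\phi$.

The uniform gap for $\lambda<e/\Delta_\phi$ is the main theorem of Kuchukova, Vempala and Zhang [KVZ, Theorem 1.4]. Theirs is the only proof I know. It has four stages:

1. Import the Michelen–Perkins bound on densities at complex activities [MP1, MP2]. The threshold $e/\Delta_\phi$ comes from this result.
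2. Deduce spectral independence, using the Schwarz–Pick lemma and the spectral theory of compact operators.
3. Construct a continuum localization process, and prove that it is a martingale that approximately conserves variance.
4. Stop the process at low activity and apply [KL], which rests on a coercivity identity.

### What is new

Bound (A) is the theorem of [KVZ] with an explicit constant. The main contribution is its proof, which has two steps and imports none of the results above.

* **Section 3 replaces stages 1 and 2, including the imported theorem.** One application of Cauchy–Schwarz shows that a normalized square of the total influence satisfies a *linear* inequality. Iterating it produces the series $\sum_kV_k\beta^k$.
* **Section 4 replaces stages 3 and 4.** We write down an explicit function $\Phi$ on $[0,1]$. Up to a common factor, $\Phi(1)$ is the variance and $\Phi'(0)$ is the Dirichlet form. One exact differentiation compares them.

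Bound (B) is a by-product. For hard spheres in $\mathbb R^d$ with $\lambda\le e^{1-\delta}/C_\phi$, [KVZ, Theorem 1.5] gives a gap of $\exp(-\exp(O(d\log(d/\delta))))$. Bound (B) gives $(1-e^{-\delta/2})^{2\sqrt e}$ for every tempered repulsive potential, in every dimension.

### Sources of the ideas

Identity (4) below is the recursion of Michelen and Perkins [MP1, MP2], a continuum form of Weitz's [W]. We reprove it. Pairing Cauchy–Schwarz with a connective constant goes back to [SSŠY, MP2]. For graphs, influences are bounded through tree recursions in [CLV, EF].

The function $\Phi$ is the averaged form of the field dynamics [CFYZ], or of the negative-fields localization of [CE, KVZ]. The duality argument in Section 4 also appears in [KVZ]. In discrete settings, a time-dependent spectral independence constant is integrated in [CCYZ], and the birth–death chain is obtained as a limit of the localization in [C+, CW].

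## 2. Three identities

The definition of $d\eta$ and symmetry of the integrand give, for nonnegative or integrable $g$,
$$\int\sum_{x\in\eta}g(x,\eta)\,d\eta=\iint g(x,\eta+x)\,dx\,d\eta. \tag{1}$$

Let $a^\xi(y)=a(y)\prod_{x\in\xi}e^{-\phi(x,y)}$ be the activity seen in the presence of $\xi$, and write $a^x=a^{\{x\}}$. Since $\phi\ge0$, we have $a^\xi\le a$. The weights factor as
$$w_a(\xi+\eta)=w_a(\xi)\,w_{a^\xi}(\eta). \tag{2}$$

Define
$$S_a(x)=\log\frac{Z(a)}{Z(a^x)}\ge0,\qquad \rho_a(x)=a(x)e^{-S_a(x)}\le a(x).$$
By (1) and (2), for bounded $u$ and $g(\eta)=O(1+|\eta|)$,
$$\mathbb E_a[\eta(u)g(\eta)]=\int u(x)\,\rho_a(x)\,\mathbb E_{a^x}[g(\eta+x)]\,dx. \tag{3}$$
In particular $\mathbb E_a\,\eta(u)=\int u\rho_a$, so $\rho_a$ is the density of points. All functions below are jointly measurable in their arguments, by Fubini's theorem.

## 3. The variance of linear statistics

**Proposition 2.** *Let $\lambda\ge0$ and $\varepsilon>0$, put $\beta=e^{\varepsilon-1}\lambda$, and suppose that*
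$$K:=\Big(1+\frac{\lambda C_\phi}{\varepsilon}\Big)^{1/2}\Big(\sum_{k\ge0}V_k\beta^k\Big)^{1/2}<\infty .$$
*Then $\operatorname{Var}_a\eta(u)\le K\int u^2\rho_a$ for every activity $a\le\lambda$ and every bounded measurable $u$.*

**Proof.** We will bound the total influence
$$M_a(x)=1+\int|\rho_a(y)-\rho_{a^x}(y)|\,dy .$$
Trivially $M_a\le1+|\Lambda|\sup a$. Write $a_{xy}=a\,\theta_{x,y}$, and note that $a_{xy}(y)=a(y)$.

*Step 1: the recursion.* For every activity $a$,
$$S_a(x)=\int F(x,y)\,\rho_{a_{xy}}(y)\,dy. \tag{4}$$

To see this, for $r\in[0,\infty]$ let $a_{[r]}$ equal $a^x$ on the open ball $B_r$ of radius $r$ about $x$, and $a$ elsewhere. Thus $a_{[0]}=a$, $a_{[\infty]}=a^x$ and $a_{[\operatorname{dist}(x,y)]}=a_{xy}$.

For almost every $\eta$, the points of $\eta$ lie at distinct distances from $x$. Inserting the factors $1-F(x,y)$ one at a time, nearest point first, gives the telescoping sum
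$$w_a(\eta)-w_{a_{[r]}}(\eta)=\sum_{y\in\eta\cap B_r}F(x,y)\,w_{a_{xy}}(\eta).$$
Put $G(r)=Z(a_{[r]})$ and integrate, using (1) and (2):
$$G(0)-G(r)=\int_{B_r}F(x,y)\,\rho_{a_{xy}}(y)\,Z(a_{xy})\,dy=\int_0^rG(s)\,n(s)\,ds .$$
Here $n(s)\,ds$ is the image of the finite measure $F(x,y)\rho_{a_{xy}}(y)\,dy$ under $\operatorname{dist}(x,\cdot)$. Hence $G\ge1$ is absolutely continuous, and $(\log G)'=-n$ almost everywhere. Integrating over $(0,\infty)$ gives (4).

*Step 2: differentiate the recursion.* We claim that
$$M_a(x)\le1+\int F(x,y)\,\rho_{a_{xy}}(y)\,M_{a_{xy}}(y)\,dy. \tag{5}$$

Fix $a$ and $x$, and let $h=\operatorname{sign}(\rho_a-\rho_{a^x})$. For any activity $b$, put $c=e^{sh}b$. Then $\partial_s\log Z(c)=\mathbb E_c\,\eta(h)=\int h\rho_c$, and likewise for $c^y=e^{sh}b^y$. Therefore
$$\partial_sS_c(y)=\int h\,(\rho_c-\rho_{c^y}),\qquad |\partial_s\rho_c(y)|=\rho_c(y)\,\big|h(y)-\partial_sS_c(y)\big|\le\rho_c(y)M_c(y).$$

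Now apply (4) to $e^{sh}a$, noting that $(e^{sh}a)_{xy}=e^{sh}a_{xy}$, and differentiate at $s=0$. The trivial bounds on $\rho$ and $M$ justify differentiating under the integral. The left side has derivative $M_a(x)-1$, and (5) follows.

*Step 3: linearize.* Define
$$R_a(x)=\frac{M_a(x)^2}{1+S_a(x)/\varepsilon}.$$
By (5), Cauchy–Schwarz and (4),
$$M_a(x)^2\le\Big(1+\frac{S_a(x)}\varepsilon\Big)\Big(1+\varepsilon\int F(x,y)\,\rho_{a_{xy}}(y)\,M_{a_{xy}}(y)^2\,dy\Big).$$
For any activity $b$, the inequality $s\le e^{s-1}$ gives
$$\varepsilon\rho_bM_b^2=b\,e^{-S_b}(\varepsilon+S_b)\,R_b\le e^{\varepsilon-1}\,b\,R_b .$$
This is the source of the constant $e$ in the threshold. Combining the last two displays,
$$R_a(x)\le1+e^{\varepsilon-1}\int F(x,y)\,a(y)\,R_{a_{xy}}(y)\,dy. \tag{6}$$

Let $a\le\lambda$, and iterate (6) along a path $x=x_0,x_1,x_2,\dots$. The $j$-th step contributes the factor
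$$e^{\varepsilon-1}F(x_{j-1},x_j)\,a(x_j)\prod_{i=0}^{j-2}\theta_{x_i,x_{i+1}}(x_j),$$
which is at most $\beta$ times the $j$-th factor in the definition of $V_k$. After $N$ steps,
$$R_a(x)\le\sum_{k<N}V_k\beta^k+V_N\beta^N(1+\lambda|\Lambda|)^2 .$$
The last term tends to $0$ because the series converges. Also $S_a\le\lambda C_\phi$ by (4). Hence $M_a(x)\le K$ for all $x$.

*Step 4: the variance.* By (3) with $g(\eta)=\eta(u)$,
$$\operatorname{Var}_a\eta(u)=\int u^2\rho_a+\iint u(x)u(y)\;\rho_a(x)\big(\rho_{a^x}(y)-\rho_a(y)\big)\,dx\,dy .$$
The kernel is symmetric, since $\rho_a(x)\rho_{a^x}(y)=w_a(\{x,y\})Z(a^{\{x,y\}})/Z(a)$. Using $|u(x)u(y)|\le\frac12(u(x)^2+u(y)^2)$, we get
$$\operatorname{Var}_a\eta(u)\le\int u^2\rho_aM_a\le K\int u^2\rho_a. \qquad\blacksquare$$

## 4. From linear statistics to all functions

**Proposition 3.** *Let $a$ be an activity and let $\kappa:(0,1]\to[1,\infty)$ be measurable. Suppose that*
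$$\operatorname{Var}_b\eta(u)\le\kappa(t)\int u^2\rho_b \tag{7}$$
*for all $t\in(0,1]$, all activities $b\le ta$ and all bounded measurable $u$. Then*
$$\gamma(a)\ge\exp\Big(-\int_0^1\frac{\kappa(t)-1}{t}\,dt\Big).$$

**Proof.** We may assume that the integral is finite. Fix a measurable $f$ with $|f|\le1$. For $t\in[0,1]$, with the convention $0^0=1$, define
$$
\begin{aligned}
m_t(\xi)&=\mathbb E_{ta^\xi}\,f(\xi+\cdot),\\
v_t(\xi)&=\int t^{|\eta|}\,w_a(\xi+\eta)\big(f(\xi+\eta)-m_t(\xi)\big)^2d\eta
\;=\;w_a(\xi)\,Z(ta^\xi)\operatorname{Var}_{ta^\xi}f(\xi+\cdot),\\
\Phi(t)&=\int(1-t)^{|\xi|}\,v_t(\xi)\,d\xi .
\end{aligned}
$$
The two expressions for $v_t$ agree by (2). For intuition, hide each point of a sample from $\mu_a$ independently with probability $t$. Then $\Phi(t)/Z(a)$ is the expected variance of $f$ given the visible points $\xi$.

Directly from the definitions,
$$\Phi(0)=0,\qquad\Phi(1)=v_1(\emptyset)=Z(a)\operatorname{Var}_af .$$

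*Regularity.* Let $P_j(t)=\int t^{|\eta|}w_{a^\xi}(\eta)f(\xi+\eta)^j\,d\eta$ for $j=0,1,2$. These are power series whose $k$-th coefficients are at most $(\int a)^k/k!$ in absolute value, and $P_0\ge1$. We have $m_t=P_1/P_0$ and $v_t=w_a(\xi)(P_2-P_1^2/P_0)$.

So $v_t(\xi)$ is $C^1$ in $t\in[0,1]$, and both $v_t$ and $\partial_tv_t$ are $O(w_a(\xi))$ uniformly in $t$ and $\xi$. Since $\int(1+|\xi|)w_a(\xi)\,d\xi<\infty$, the function $\Phi$ is $C^1$ on $[0,1]$, and we may differentiate under the integrals.

*Step 1: the derivative.* By (1),
$$\frac d{dt}\int t^{|\eta|}g(\eta)\,d\eta=\iint t^{|\eta|}g(\eta+x)\,dx\,d\eta. \tag{8}$$
Apply this to $v_t(\xi)$. The term containing $\partial_tm_t(\xi)$ vanishes because $m_t(\xi)$ is the mean. Thus
$$\partial_tv_t(\xi)=\iint t^{|\eta|}\,w_a(\xi+x+\eta)\big(f(\xi+x+\eta)-m_t(\xi)\big)^2d\eta\,dx .$$
Recentering the inner integral at its own mean $m_t(\xi+x)$ gives
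$$\partial_tv_t(\xi)=\int v_t(\xi+x)\,dx+J_t(\xi),$$
where
$$J_t(\xi)=\int w_a(\xi+x)\,Z(ta^{\xi+x})\,\big(m_t(\xi+x)-m_t(\xi)\big)^2dx .$$

By (8) again, differentiating the factor $(1-t)^{|\xi|}$ in $\Phi$ contributes $-\iint(1-t)^{|\xi|}v_t(\xi+x)\,dx\,d\xi$. This cancels the contribution of the first term of $\partial_tv_t$, leaving
$$\Phi'(t)=\int(1-t)^{|\xi|}J_t(\xi)\,d\xi. \tag{9}$$
Since $m_0=f$ and $Z(0)=1$, identities (9) and (1) give
$$\Phi'(0)=\iint w_a(\xi+x)\big(f(\xi+x)-f(\xi)\big)^2dx\,d\xi=Z(a)\,\mathcal E_a(f).$$

*Step 2: bounding the derivative.* Fix $t>0$ and $\xi$, and put
$$b=ta^\xi\le ta,\qquad g=f(\xi+\cdot),\qquad u(x)=m_t(\xi+x)-m_t(\xi),\qquad I=\int u^2\rho_b .$$
Then $u(x)=\mathbb E_{b^x}[g(\eta+x)]-\mathbb E_b\,g$. By (3), Cauchy–Schwarz and (7),
$$I=\operatorname{Cov}_b(\eta(u),g)\le\big(\kappa(t)\,I\,\operatorname{Var}_bg\big)^{1/2},$$
so $I\le\kappa(t)\operatorname{Var}_bg$. Moreover $t\,w_a(\xi+x)Z(b^x)=w_a(\xi)Z(b)\rho_b(x)$. Hence
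$$tJ_t(\xi)=w_a(\xi)Z(b)\,I\le\kappa(t)\,v_t(\xi).$$

By (9), it follows that $t\Phi'(t)\le\kappa(t)\Phi(t)$. Equivalently,
$$\Big(\frac{\Phi(t)}t\Big)'\le\frac{\kappa(t)-1}t\cdot\frac{\Phi(t)}t .$$
Since $\Phi(t)/t\to\Phi'(0)$ as $t\downarrow0$, integrating gives
$$\Phi(1)\le\Phi'(0)\,\exp\int_0^1\frac{\kappa(t)-1}{t}\,dt .$$
Dividing by $Z(a)$ finishes the proof. $\blacksquare$

## 5. Proof of Theorem 1

**(A).** The series $\sum_kV_k\beta^k$ converges by the root test. Apply Proposition 2 with $t\lambda$ in place of $\lambda$, and bound the geometric mean $K$ by the arithmetic mean. This shows that (7) holds with
$$\kappa(t)=1+\frac{t\lambda C_\phi}{2\varepsilon}+\frac12\sum_{k\ge1}V_k\beta^kt^k .$$
Proposition 3 now gives (A).

**(B).** If $\lambda C_\phi=0$, this follows from (A). Otherwise put $q=\sqrt{t\lambda C_\phi/e}\in(0,1)$. Apply Proposition 2 with $t\lambda$ in place of $\lambda$ and with $\varepsilon=\log(1/q)\ge1-q$. The $k$-th term of its series is at most $(e^{\varepsilon-1}t\lambda C_\phi)^k=q^k$, so
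$$K^2\le\Big(1+\frac{eq^2}{1-q}\Big)\frac1{1-q}=1+\frac q{1-q}+\frac{eq^2}{(1-q)^2}\le\Big(1+\frac{\sqrt e\,q}{1-q}\Big)^2. \tag{10}$$
Take $\kappa(t)=1+\sqrt e\,q/(1-q)$. Since $dt/t=2\,dq/q$,
$$\int_0^1\frac{\kappa(t)-1}t\,dt=-2\sqrt e\,\log\Big(1-\sqrt{\lambda C_\phi/e}\Big).$$
Proposition 3 gives (B). $\blacksquare$

## 6. Two consequences

Two further statements of [KVZ] follow quickly. Neither is needed for Theorem 1.

**Spectral independence gives a gap at any activity.** In [KVZ], $\kappa_0$-spectral independence of $\mu_a$ amounts to (7) holding with a constant $\kappa_0$ for all $b\le a$. Suppose this holds with $\kappa_0\ge1$ and $a\le\lambda$, where $\lambda$ is arbitrary. In Proposition 3, use (10) when $t\lambda C_\phi\le1$, and use $\kappa_0$ otherwise. This gives
$$\gamma(a)\ge(1-e^{-1/2})^{2\sqrt e}\,\max(1,\lambda C_\phi)^{1-\kappa_0}.$$

**Mixing from any start** (cf. [KVZ, Theorem 1.6]). *Start the dynamics from a finite set $\sigma$. At time $s+t$, its total variation distance from $\mu_a$ is at most*
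$$|\sigma|e^{-s}+\tfrac12\exp\Big(\tfrac12\textstyle\int a-\gamma(a)t\Big).$$

We use two standard facts: the dynamics is reversible for its Gibbs measure, and its semigroup contracts variances by the factor $e^{-2\gamma(a)t}$. The domination idea below is from [KVZ].

Condition on the independent rate-one exponential lifetimes of the points of $\sigma$. While the surviving subset is $\tau$, the newly born points follow the dynamics with activity $a^\tau$, which preserves the measure $w_{a^\tau}\,d\eta$. Their initial law is $\delta_\emptyset\le w_{a^\sigma}\,d\eta$, and $w_{a^\tau}$ only increases when $\tau$ loses a point. So their law is always at most $w_{a^\tau}\,d\eta$.

With probability at least $1-|\sigma|e^{-s}$, all of $\sigma$ has died by time $s$. In that case the conditional law at time $s$ has density at most $Z(a)\le e^{\int a}$ with respect to $\mu_a$. This density therefore has variance at most $e^{\int a}$. Running for a further time $t$ and applying Cauchy–Schwarz gives the bound.
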